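\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\mathsf m}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bu}{\mathbf u}
\newcommand{\bd}{\mathbf d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fibers of singular Gelfand-Tsetlin characters]{Fibers of singular Gelfand-Tsetlin characters of $\gl(n)$}
\author{Claude}
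\date{Autonomous unpublished manuscript}

\begin{abstract}
A $1$-singular Gelfand-Tsetlin character of $\gl(n)$ occurs in at most two irreducible modules, and an arbitrary character occurs in at most $1!2!\cdots(n-1)!$ of them. We find the true order of growth of this number. A character whose singularity has rank $r$ occurs in at most $10^r$ irreducible modules, for every $n$, and the value $2^r$ is reached. The maximum over all characters is $\exp((\kappa+o(1))n^2)$ for a constant $\kappa$ between $\frac14\log 2$ and $\frac12\log 2$. For integral characters we also find the constant: the maximum is $\exp((\frac{2\pi\sqrt6}{9}+o(1))n^{3/2})$. The same holds, with a factor $\sqrt s$ in the exponent, for tableaux with entries in $s=o(n)$ cosets of $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

The Gelfand-Tsetlin subalgebra $\Gamma$ of $U(\gl(n))$ separates the vectors of the classical tableaux basis of a finite-dimensional irreducible module. This suggests using the characters of $\Gamma$ to label all irreducible modules on which $\Gamma$ acts locally finitely, a program begun in \cite{DFO}. A character is given by a tableau $v$ with complex entries. The irreducible modules in which it occurs form its \emph{fiber}, and the size $N(v)$ of the fiber measures the ambiguity of the labeling. For generic $v$ one has $N(v)=1$. By \cite{Ovs} and \cite[Corollary 5.3]{FO}, for every $v$,
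$$1\leq N(v)\leq Q_n:=1!\,2!\cdots(n-1)!.$$

Futorny, Grantcharov and Ramirez \cite{FGR1} treated the first non-generic case. For a $1$-singular tableau they constructed a module of derivative tableaux, and they proved that $N(v)\leq 2$ and that the multiplicities of the character are at most $2$. Much of this has since been extended. The construction was carried out for singularities of index $2$ in \cite{FGR2}, and for arbitrary characters in \cite{RZ}, \cite{EMV}. The irreducible modules were classified in \cite{KTWWY}, \cite{Web}, and each of them was shown in \cite{SW} to be a canonical module in the sense of \cite{EMV}. The number $Q_n$ also bounds the multiplicities, and in that role it is sharp, see \cite{FGRZ}.

Less is known about the size of the fibers. If $d_k^c$ entries of the $k$th row of $v$ lie in the coset $c\in\C/\Z$, then
\begin{equation}\label{eq-old}
N(v)\leq\prod_{k\leq n-1}\prod_c d_k^c!,
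\end{equation}
and the right hand side may be divided by the order of the stabilizer of the rows below the top one, \cite{FO}, \cite{Web}. To our knowledge this is the best general bound in the literature. It reaches $Q_n$, which is $\exp((\frac12+o(1))n^2\log n)$, already for integral tableaux. Explicit tables for $n\leq4$ are given in \cite{SW}. It is shown in \cite{Web} that for $n\geq6$ even the character of a classical pattern can occur in more than one irreducible module.

In this paper we show that the factorials in (\ref{eq-old}) are far from the truth, and we find what replaces them. The results fall into three parts.

(1) Let $r(v)=\sum_{k\leq n-1}\sum_c\max(d_k^c-1,0)$ be the rank of the singularity of $v$, so that $v$ is $1$-singular exactly when $r(v)=1$. For every $n$ and every $v$,
$$N(v)\leq 10^{\,r(v)}.$$
For every $r$ there are tableaux of rank $r$ with $N(v)\geq2^r$ (Theorem \ref{thm-rank}). For comparison, the bound (\ref{eq-old}) can be as large as $(r+1)!$.

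(2) Let $N_{n,s}$ be the maximum of $N(v)$ over the tableaux whose entries lie in at most $s$ cosets of $\Z$. Then
$$\log N_{n,s}=\Big(\frac{2\pi\sqrt6}{9}+o(1)\Big)\sqrt s\;n^{3/2}\qquad\text{as } n/s\to\infty$$
(Theorem \ref{thm-sharp}). The case $s=1$ gives the asymptotically optimal bound for integral characters, and it is optimal for each integral central character.

(3) Let $N_n$ be the maximum of $N(v)$ over all tableaux. The limit $\kappa=\lim n^{-2}\log N_n$ exists, and $\frac14\log2\leq\kappa\leq\frac12\log 2$. Moreover, $N_n=Q_n$ only for $n\leq 3$ (Theorem \ref{thm-all}).

We do not determine the value of $\kappa$, or the best base in (1).

Our starting point is Webster's geometric description of the fibers \cite{Web}, which turns $N(v)$ into the number of distinct simple summands of a Lusztig sheaf. The upper bounds in (2) and (3) then come from counting orbits, that is, from the Kostant partition function. Its growth in this range was found, up to an unspecified constant, by Balashov, Bulavenko and Molybog \cite{BBM}; see also the entropy bounds of Leake and Morales \cite{LM}. The main work in (2) is the lower bound, where a single character has to be placed in very many modules. For this we use the Serre relation as an optional comparator in a sorting network, and we follow its effect with Reineke's generic extensions \cite{Re}. The division into windows in Proposition \ref{prop-rect} is close to the one in \cite{BBM}. The bound in (1) needs more than a count of orbits, and uses singular supports.

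Section 3 recalls the passage from characters to words and sheaves. Section 4 contains the upper bounds for words, and Section 5 constructs words whose sheaves have many summands. The statements on Gelfand-Tsetlin modules are deduced in Section 6. Two technical lemmas are proved in the appendix.

\section{Conventions and notation}

We work over $\C$, and logarithms are natural. Throughout,
$$\alpha=\pi\sqrt{2/3},\qquad \rho(t)=\frac1{e^t-1},\qquad \varphi(t)=-\log(1-e^{-t}).$$
Recall that $\int_0^\infty t\rho(t)\,dt=\int_0^\infty\varphi(t)\,dt=\pi^2/6$.

A \emph{word} $\bi=(i_1,\ldots,i_\ell)$ is a finite sequence of positive integers, called letters. Its length is $|\bi|=\ell$, and its \emph{content} is $\bd=(d_k)$, where $d_k$ is the number of letters equal to $k$. We write $\bi\bj$ for the concatenation. To \emph{shift} a word by $t$ means to add $t$ to all its letters.

A \emph{segment} is a set $[a,b]=\{a,a+1,\ldots,b\}$ of positive integers; it starts at $a$ and ends at $b$. A \emph{multisegment} is a finite multiset of segments, written as a sum. It has content $\bd$ if each $k$ lies in exactly $d_k$ of its segments. The number of multisegments of content $\bd$ is the Kostant partition function $K(\bd)$.

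\section{Gelfand-Tsetlin modules and words}

\subsection{Definitions}
The algebra $\Gamma$ is generated by the centers of $U(\gl(1))\subset\cdots\subset U(\gl(n))$. As in \cite{FGR1}, we identify it with the algebra of polynomials in the entries of a tableau $v=(v_{ki})_{1\leq i\leq k\leq n}$ that are symmetric in each row. Thus $v$ defines a maximal ideal $\sm_v$ of $\Gamma$, and its top row $(v_{n1},\ldots,v_{nn})$ defines a central character. A \emph{Gelfand-Tsetlin module} is a finitely generated $\gl(n)$-module $M$ that is the direct sum of its generalized eigenspaces $M(\sm)$ for $\Gamma$. We denote by $N(v)$ the number of isomorphism classes of irreducible Gelfand-Tsetlin modules $M$ with $M(\sm_v)\neq0$.

\begin{definition}
Let $c\in\C/\Z$. List the entries of $v$ that lie in $c$ by decreasing real part, putting the entry of the higher row first in case of a tie. Replace each entry $v_{ki}$ by $k$. The resulting word is denoted by $\bi^c$. Its content is $(d^c_k)$.
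\end{definition}

\subsection{The sheaves attached to a word}
Let $\bi$ be a word of length $\ell$ and content $\bd$. Set
$$V=\bigoplus_kV_k,\quad V_k=\C^{d_k},\qquad E=\bigoplus_k\Hom(V_k,V_{k+1}),\qquad \GL(\bd)=\prod_k\GL(V_k).$$
The points of $E$ are representations of the quiver $1\to2\to\cdots$, whose indecomposable representations are indexed by segments. So the $\GL(\bd)$-orbits in $E$ are indexed by the multisegments of content $\bd$.

A \emph{flag of type $\bi$} is a chain $f$ of graded subspaces $V=V^0\supset\cdots\supset V^\ell=0$ in which $V^{t-1}/V^t$ is one-dimensional of degree $i_t$. Giving $f$ is the same as giving a complete flag in each $V_k$. Put
$$E_f=\{x\in E\mid xV^t\subset V^t\text{ for all }t\},\qquad X_\bi=\{(f,x)\mid x\in E_f\}.$$
The variety $X_\bi$ is smooth and irreducible, and it is proper over $E$. Let $\cL_\bi$ be the direct image on $E$ of its constant sheaf. By the decomposition theorem, $\cL_\bi$ is a direct sum of shifts of simple perverse sheaves, which we call its \emph{summands}. Let $\nu(\bi)$ be the number of non-isomorphic summands. It does not change when $\bi$ is shifted.

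Suppose now that all letters are at most $n$. Fix a complete flag in $V_n$, with stabilizer $B$, and put $H=\prod_{k<n}\GL(V_k)\times B$. Let $\bar X_\bi\subset X_\bi$ be the subvariety on which $f$ induces the fixed flag in $V_n$. We define $\bar\cL_\bi$ and $\bar\nu(\bi)$ in the same way, using $\bar X_\bi$.

The number of non-isomorphic summands is multiplicative under external tensor products. We will use this several times.

\begin{lemma}\label{lem-orbits}
The $H$-orbits in $E$ are indexed by the multisegments of content $\bd$ together with an ordering of the multiset of those segments that end at $n$. The stabilizers of points in $H$ and in $\GL(\bd)$ are connected.
\end{lemma}

\begin{proof}
The representation $[a',n]$ embeds in $[a,n]$ when $a\leq a'$. Hence the stabilizer of $x$ in $\GL(\bd)$ projects onto the parabolic subgroup $P\subset\GL(V_n)$ that preserves the images of all $V_k$ in $V_n$. The $H$-orbits in $\GL(\bd)x$ therefore correspond to $B\backslash\GL(V_n)/P$, which is the stated set of orderings. Each stabilizer is the group of units of a finite-dimensional algebra, so it is connected.
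\end{proof}

It follows that every summand of $\cL_\bi$ is the intersection complex $\IC(\cO)$, with constant coefficients, of a $\GL(\bd)$-orbit $\cO$. The same holds for $\bar\cL_\bi$ and $H$-orbits.

\begin{lemma}\label{lem-frame}
We have $\nu(\bi)\leq K(\bd)$. If all letters of $\bi$ are at most $n$, then $\bar\nu(\bi)\leq d_n!\,\nu(\bi)$.
\end{lemma}

\begin{proof}
The first inequality is now clear. For the second, factor the map $X_\bi\to E$ as
$$X_\bi=\GL(V_n)\times_B\bar X_\bi\longrightarrow\GL(V_n)\times_BE\longrightarrow E.$$
If $\IC(\cO')$ is a summand of $\bar\cL_\bi$, then $\IC(\GL(V_n)\times_B\cO')$ is a summand of the direct image under the first map. The second map is proper. The direct image of this intersection complex under it has support equal to the closure of $\cO=\GL(\bd)\cO'$, as one sees on the lowest cohomology sheaf. So $\IC(\cO)$ is a summand of $\cL_\bi$. By Lemma \ref{lem-orbits}, $\cO$ contains at most $d_n!$ orbits of $H$.
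\end{proof}

\subsection{Preliminaries}
We rely on three known results. The first is due to Webster.

\begin{theorem}[\cite{Web}]\label{thm-web}
For every tableau $v$ we have $N(v)=\prod_{c\in\C/\Z}\bar\nu(\bi^c)$.
\end{theorem}

We explain how this is read off from \cite{Web}. There $U(\gl(n))$ is the Coulomb branch algebra of $\prod_{k<n}\GL_k$ acting on $\bigoplus_{k<n}\Hom(\C^k,\C^{k+1})$. The roots and weights that are integral on $v$ define a Levi subgroup $G_v$ and a subspace $E_v$. Their signs define a parabolic subgroup $P_v\subset G_v$ and a subspace $E_v^-\subset E_v$. Put $X=G_v\times_{P_v}E_v^-$. By the theorem on Coulomb branches stated in \cite[\S1.3]{Web}, the fiber of $\sm_v$ is in bijection with the simple modules of the convolution algebra $H_*^{BM}(X\times_{E_v}X)$. By \cite[Theorem 8.6.12]{CG}, these correspond to the non-isomorphic summands of the direct image of the constant sheaf under $X\to E_v$. If no row has repeated entries, this map is the product over $c$ of the maps $\bar X_{\bi^c}\to E$. In general that product is a bundle of flag varieties over $X$, which gives the same summands.

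The conventions for signs and ties play no role below. Our upper bounds hold for all words, and our lower bounds can be realized by tableaux whose lower rows have widely spaced entries in any prescribed order.

Next, let $U^+$ be the enveloping algebra of the Lie algebra of finitary strictly upper triangular matrices. Let $F_1,F_2,\ldots$ be its Chevalley generators, and put $F_\bi=F_{i_1}\cdots F_{i_\ell}$.

\begin{theorem}[\cite{Lu1}, \cite{Lu2}]\label{thm-lus}
The algebra $U^+$ has a basis $\{b_\cO\}$, indexed by the $\GL(\bd)$-orbits for all $\bd$, whose structure constants are nonnegative. The coefficient of $b_\cO$ in $F_\bi$ is the total multiplicity of the shifts of $\IC(\cO)$ in $\cL_\bi$.
\end{theorem}

This is the canonical basis at $q=1$. Let $S(\bi)$ be the set of basis elements that occur in $F_\bi$. Then $\nu(\bi)=|S(\bi)|$.

Finally, the image of $X_\bi$ in $E$ is closed and irreducible, so it is the closure of one orbit. We denote the multisegment of this orbit by $\fm(\bi)$. The image is the support of $\cL_\bi$, so the basis element indexed by $\fm(\bi)$ belongs to $S(\bi)$. The representation $\fm(\bi\bj)$ is the generic extension with quotient $\fm(\bi)$ and subrepresentation $\fm(\bj)$, see \cite{Re}. The following rules are standard, cf.\ \cite{DD}.

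\begin{lemma}\label{lem-generic}
\begin{itemize}
\item[(i)] If $\fm(\bi)$ has a segment ending at $k-1$, then appending the letter $k$ to $\bi$ extends a longest such segment to $k$. Otherwise it adds the segment $[k,k]$.
\item[(ii)] If $a'\leq a$ or $b'\leq b$ for all $[a,b]$ in $\fm(\bi)$ and all $[a',b']$ in $\fm(\bj)$, then $\fm(\bi\bj)=\fm(\bi)+\fm(\bj)$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $\Ext^1([a,b],[a',b'])$ is one-dimensional if $a<a'\leq b+1\leq b'$, and is zero otherwise. This gives (ii) and the second case of (i). For $a\leq a'<k$, the embedding $[a',k-1]\subset[a,k-1]$ induces an isomorphism on $\Ext^1(-,[k,k])$. So an automorphism of $\fm(\bi)$ takes a generic extension class to a class supported on one longest segment ending at $k-1$. This gives the first case.
\end{proof}

\section{Upper bounds for words}

\begin{lemma}\label{lem-kostant}
For $\bd\neq0$ we have $K(\bd)\leq2^{\sum_k d_k-1}$ and $K(\bd)\leq\exp\big(\alpha\sum_k\sqrt{d_k}\big)$.
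\end{lemma}

\begin{proof}
List the segments of a multisegment by increasing start and record their lengths. This is a composition of $\sum_k d_k$. It determines the multisegment, because each segment starts at the least $k$ that the earlier segments cover fewer than $d_k$ times. The first bound follows.

For $d_k>0$ put $\beta_k=\pi/\sqrt{6d_k}$. The generating function of $K$ gives
$$\log K(\bd)\leq\sum_k\beta_kd_k+\sum_{[a,b]}\varphi(\beta_a+\cdots+\beta_b),$$
where $[a,b]$ runs over the segments on which $\bd$ is positive. Since $\varphi$ is convex, the term of a segment of length $\ell$ is at most $\frac1\ell\sum_{k=a}^b\varphi(\ell\beta_k)$. Each $k$ lies in at most $\ell$ segments of length $\ell$, and $\varphi$ is decreasing. So the last sum is at most
$$\sum_k\sum_{\ell\geq1}\varphi(\ell\beta_k)\leq\sum_k\frac{\pi^2}{6\beta_k}.$$
It remains to note that $\beta_kd_k+\pi^2/(6\beta_k)=\alpha\sqrt{d_k}$.
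\end{proof}

The number of $H$-orbits grows with $d_n$, so counting orbits cannot give a bound that is independent of the top row. We need to know which orbits can support a summand.

Let $\bi$ have letters at most $n$, and put $d=d_{n-1}$ and $m=d_n$. Choose a basis $e_1,\ldots,e_m$ of $V_n$ such that the fixed flag consists of the subspaces $\Span(e_{j+1},\ldots,e_m)$. Write the component $V_{n-1}\to V_n$ of $x$ as $\sum_jy_j\otimes e_j$, with $y_j\in V_{n-1}^*$. The group $B$ rescales each $y_j$ and adds to it combinations of $y_1,\ldots,y_{j-1}$. Hence the set
$$J(\cO)=\{j\mid y_j\notin\Span(y_1,\ldots,y_{j-1})\}$$
depends only on the $H$-orbit $\cO$ of $x$.

Let $V_{n-1}=W^0\supset\cdots\supset W^d=0$ be the flag induced by $f$. Let $t_j$ be the number of letters $n-1$ that precede the $j$th letter $n$. The conditions that $x\in E_f$ imposes on the $y_j$ are
\begin{equation}\label{eq-cond}
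y_j(W^{t_j})=0,\qquad j=1,\ldots,m.
\end{equation}
So a letter $n$ at the beginning of the word contributes a coordinate $y_j=0$, and a letter $n$ at the end contributes an unconstrained coordinate. Adding such letters does not change $\bar\nu$. In particular,
\begin{equation}\label{eq-top}
\bar\nu(\bj\,(n,\ldots,n))=\nu(\bj)\quad\text{if all letters of $\bj$ are less than $n$.}
\end{equation}

We postpone the proof of the next lemma to \S\ref{sec-jumps}.

\begin{lemma}\label{lem-jumps}
Suppose that $d\geq1$ and that $\bi$ begins with $d$ letters $n$ and ends with $d$ letters $n$. As $\IC(\cO)$ runs over the summands of $\bar\cL_\bi$, the set $J(\cO)$ has $d$ elements and takes at most $5^{d-1}$ values.
\end{lemma}

\begin{proposition}\label{prop-rank}
Let $\bi$ have letters at most $n$, and let $r=\sum_{k<n}\max(d_k-1,0)$. Then $\bar\nu(\bi)\leq10^r$.
\end{proposition}

\begin{proof}
Split the set of $k<n$ with $d_k\geq2$ into maximal intervals $[p,q]$. For $k$ outside these intervals there is no choice of flag in $V_k$. So $\bar X_\bi\to E$ is the product of the inclusion of a linear subspace and of one map for each interval. The map for $[p,q]$ is the one attached to the subword on the letters $p-1,\ldots,q+1$, with $q+1$ in the role of $n$. We may therefore assume that $d_k\geq2$ for $p\leq k<n$, that $d_{p-1}\leq1$, and that no smaller letters occur.

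Suppose that $r=1$. Every orbit closure contains $0$, so every summand has a nonzero stalk at $0$. The stalk of $\bar\cL_\bi$ at $0$ is $H^*(\mathbb P^1)$. Hence $\bar\nu(\bi)\leq2$.

Now let $r\geq2$, and add $d$ letters $n$ at each end of $\bi$. We count the orbits $\cO$ with a given set $J(\cO)=J$ of size $d$. Using $B$, we can make $y_j=0$ for $j\notin J$. The remaining $y_j$ form a basis of $V_{n-1}^*$. So $\cO$ is determined by the isomorphism class of the representation $V_1\to\cdots\to V_{n-1}$ together with a complete flag in $V_{n-1}$. By Lemma \ref{lem-orbits}, this class is given by a multisegment with an ordering of its $d$ segments that end at $n-1$.

If $p=n-1$, then $r=d-1\geq2$ and there are at most $d+1\leq2^{d-1}$ such classes. Lemma \ref{lem-jumps} gives $\bar\nu(\bi)\leq10^{d-1}$.

If $p<n-1$, write $r=d-1+r'$ with $r'\geq1$. Record the lengths of the $d$ ordered segments, followed by the lengths of the others by increasing start. As in Lemma \ref{lem-kostant}, this encodes the class by a composition of $\sum_{k<n}d_k\leq d+2r'+1$. Therefore
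$$\bar\nu(\bi)\leq5^{d-1}\,2^{d+2r'}=10^{d-1}\cdot2\cdot4^{r'}\leq10^r.\qedhere$$
\end{proof}

\section{Words with many summands}

\subsection{Serre moves}

\begin{definition}
A \emph{Serre move} replaces three consecutive letters $(k,l,k)$ of a word, where $|k-l|=1$, by $(l,k,k)$ or by $(k,k,l)$. We write $\bi\succeq\bj$ if $\bj$ is obtained from $\bi$ by a possibly empty sequence of Serre moves.
\end{definition}

\begin{lemma}\label{lem-serre}
\begin{itemize}
\item[(i)] $\nu(\bi)$ is at least the number of distinct multisegments $\fm(\bj)$ with $\bi\succeq\bj$.
\item[(ii)] $\nu(\bi\bj)\geq\nu(\bi)$ for all words $\bi$ and $\bj$.
\item[(iii)] $\nu(\bi\bj)\geq\nu(\bi)\nu(\bj)$ if $\bi$ and $\bj$ have no letter in common.
\end{itemize}
\end{lemma}

\begin{proof}
We have $2F_kF_lF_k=F_lF_kF_k+F_kF_kF_l$, and every monomial has nonnegative coefficients in the canonical basis. Hence $\bi\succeq\bj$ implies $S(\bi)\supset S(\bj)$. Since $S(\bj)$ contains the element indexed by $\fm(\bj)$, we obtain (i).

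By positivity, the products $bb'$ with $b\in S(\bi)$ and $b'\in S(\bj)$ lie in the span of $S(\bi\bj)$. For fixed $b'$ they are linearly independent, because $U^+$ has no zero divisors. This proves (ii). In (iii), the Lie algebras generated by the two sets of letters intersect trivially. So all the products $bb'$ are linearly independent, by the Poincar\'e-Birkhoff-Witt theorem.
\end{proof}

\subsection{Example}\label{sec-example}
Serre moves give $21232\succeq21322$, as well as
$$21232\succeq12232\succeq12322\succeq13222,\qquad 21232\succeq21223\succeq22123\succeq22213.$$
By Lemma \ref{lem-generic}(i),
\begin{align*}
\fm(21232)&=[1,3]+2[2,2], & \fm(21322)&=[1,2]+[2,3]+[2,2],\\
\fm(13222)&=[1,2]+2[2,2]+[3,3], & \fm(22213)&=[1,1]+2[2,2]+[2,3].
\end{align*}
Thus $\nu(21232)\geq4$. In the same way, $\nu(k,k+1,k)\geq2$ and $\nu(k+1,k,k+1)\geq2$.

Now consider the word of length $4q+1$
$$\bu_q=(2,1,2)(4,3,2,4)(6,5,4,6)\cdots(2q,2q-1,2q-2,2q)(2q+1,2q).$$
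Each odd letter occurs once. For each even $k$, the subword on the letters $k-1,k,k+1$ is $(k,k-1,k,k+1,k)$. Hence $\cL_{\bu_q}$ is the external product of $q$ copies of $\cL_{21232}$, and $\nu(\bu_q)\geq4^q$.

\subsection{The sorting construction}
The next lemma is the key step, and its proof is in \S\ref{sec-sort}. It gives one word that produces every way of matching given starts with given ends. The cost is a family of short auxiliary segments that does not depend on the matching.

\begin{lemma}\label{lem-sort}
Let $1\leq a_1\leq\cdots\leq a_m\leq w$ and $w+m^2\leq b_1\leq\cdots\leq b_m$ be integers. There exist a word $\bu$ and a multisegment $\mathfrak z$ with the following properties.
\begin{itemize}
\item[(i)] $\mathfrak z$ has at most $m^2$ segments, all of the form $[w,e]$ with $e\leq w+m^2$.
\item[(ii)] For every $\sigma\in S_m$ there is a word $\bu_\sigma\preceq\bu$ with
$\fm(\bu_\sigma)=\mathfrak z+\sum_{p=1}^m[a_{\sigma(p)},b_p]$.
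\end{itemize}
\end{lemma}

We deduce that the constant $\alpha$ of Lemma \ref{lem-kostant} is reached by the summands of a single word.

\begin{proposition}\label{prop-rect}
For every $\varepsilon>0$ there are $d_0$ and $C$ with the following property. If $d\geq d_0$ and $L\geq C\sqrt d$, then there is a word $\bu$ in the letters $1,\ldots,L$, each used at most $d$ times, such that
$$\log\nu(\bu)\geq(\alpha-\varepsilon)L\sqrt d.$$
\end{proposition}

\begin{proof}
\emph{Step 1: the parameters.} Let $g(y)=(1+y)\log(1+y)-y\log y$. Then $g(\rho(t))=t\rho(t)+\varphi(t)$, and the integral of this function over $(0,\infty)$ is $\pi^2/3$. Fix a small $\delta>0$, and choose $0<\eta<R$ with $\int_\eta^Rg(\rho(t))\,dt>\pi^2/3-\delta$.

Take two disjoint intervals of $w$ integers each. There are $\binom{m+w^2-1}{m}$ multisegments made of $m$ segments that start in the first interval and end in the second. For the multiset of starts and the multiset of ends together there are at most $(m+1)^{2w}$ possibilities. So for some choice of the two multisets, at least
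$$M(m)=\binom{m+w^2-1}{m}(m+1)^{-2w}$$
of these multisegments have exactly those starts and ends. By Stirling's formula, we can fix $w$ so large that
\begin{equation}\label{eq-stirling}
\log M(\lfloor w^2\rho(t)\rfloor)\geq w^2\big(g(\rho(t))-\delta/R\big)\qquad\text{for all }t\in[\eta,R].
\end{equation}
Put $m_0=\lceil w^2\rho(\eta)\rceil$. From now on $\delta,\eta,R,w,m_0$ are fixed and $d$ is large. Set
$$\beta=\frac{\pi}{\sqrt{6d}},\qquad D=\{j\in\Z\mid\eta\leq\beta wj\leq R\},\qquad m_j=\lfloor w^2\rho(\beta wj)\rfloor\leq m_0 .$$
For large $d$ we have $(j-1)w\geq m_0^2$ for all $j\in D$.

\emph{Step 2: the word.} Let $I_i=[(i-1)w+1,iw]$. A \emph{cell} is a pair $(i,j)$ with $i\geq1$, $j\in D$ and $(i+j)w\leq L$. For each cell choose $m_j$ starts in $I_i$ and $m_j$ ends in $I_{i+j}$ as in Step 1. Apply Lemma \ref{lem-sort}, shifted by $(i-1)w$. We obtain a word $\bu_{ij}$ whose Serre moves give at least $M(m_j)$ different multisegments. Each of these consists of a fixed auxiliary part and of \emph{main} segments running from $I_i$ to $I_{i+j}$. The auxiliary segments start at $iw$ and end no later than $iw+m_0^2$. (If $m_j=0$, the word is empty.)

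Let $\bu$ be the concatenation of the $\bu_{ij}$ by decreasing $i$, and by decreasing $j$ for equal $i$. Take a segment $[a,b]$ from a cell $(i,j)$ and a segment $[a',b']$ from a later cell $(i',j')$. There are three cases.
\begin{itemize}
\item If $i'<i$, then $a'<a$.
\item If $i'=i$ and $[a,b]$ is auxiliary, then $a'\leq iw=a$.
\item If $i'=i$ and $[a,b]$ is a main segment, then $b'\leq(i+j')w<b$.
\end{itemize}
By Lemma \ref{lem-generic}(ii), independent choices in the cells give words $\bj\preceq\bu$ for which $\fm(\bj)$ is the sum of the chosen multisegments. After the fixed auxiliary segments are removed, this sum determines the choice made in each cell. So Lemma \ref{lem-serre}(i) shows that $\nu(\bu)$ is at least the product of the $M(m_j)$ over all cells.

For each $j\in D$ there are at least $(L-w-R/\beta)/w$ cells $(i,j)$. Using (\ref{eq-stirling}) and Riemann sums of mesh $\beta w$, we get for large $d$
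$$\log\nu(\bu)\geq\frac{L-w-R/\beta}{w}\cdot\frac{w}{\beta}\Big(\frac{\pi^2}{3}-3\delta\Big).$$
Now $\pi^2/(3\beta)=\alpha\sqrt d$ and $w+R/\beta=O(\sqrt d)$. The required inequality follows if $\delta$ is small and $C$ is large.

\emph{Step 3: the content.} The number of letters $k$ in $\bu$ equals the number of segments containing $k$, for any of the choices above. For each $j$, the main segments of at most $j+1$ cells $(i,j)$ can contain $k$. They contribute at most
$$\sum_{j\in D}(j+1)m_j\leq(1+o(1))\,\beta^{-2}\int_\eta^Rt\rho(t)\,dt=(\theta+o(1))\,d,$$
where $\theta=\frac6{\pi^2}\int_\eta^Rt\rho(t)\,dt<1$. An auxiliary segment containing $k$ comes from a cell with $k-m_0^2\leq iw\leq k$. There are $O(|D|)=O(\sqrt d)$ such cells, and each has at most $m_0^2$ auxiliary segments. So for large $d$ the letter $k$ occurs at most $d$ times.
\end{proof}

\section{Number of irreducible modules with a given character}

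\begin{lemma}\label{lem-realize}
Let $\bj^1,\ldots,\bj^s$ be words in the letters $1,\ldots,n-1$, in which each letter $k$ occurs at most $k$ times in total. Let $c_1,\ldots,c_s$ be distinct cosets of $\Z$. Then any top row with entries in these cosets extends to a tableau $v$ with entries in these cosets such that $N(v)\geq\prod_p\nu(\bj^p)$.
\end{lemma}

\begin{proof}
Append letters to $\bj^1$ until each $k$ occurs exactly $k$ times in total. By Lemma \ref{lem-serre}(ii), this does not decrease $\nu(\bj^1)$. For each letter $k$ of $\bj^p$, place an element of $c_p$ in row $k$. Choose these elements so that their real parts decrease along $\bj^p$ and exceed those of the top row. Then $\bi^{c_p}=\bj^p(n,\ldots,n)$, and we apply Theorem \ref{thm-web} and (\ref{eq-top}).
\end{proof}

\begin{theorem}\label{thm-rank}
For every tableau $v$,
$$N(v)\leq10^{\,r(v)}\qquad\text{and}\qquad N(v)\leq n!\,\exp\Big(\alpha\sum_{k=1}^n\sum_{c}\sqrt{d_k^c}\Big).$$
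For every $r\geq1$ and $n\geq r+3$ there is a tableau $v$ with $r(v)=r$ and $N(v)\geq2^r$.
\end{theorem}

\begin{proof}
The first bound follows from Theorem \ref{thm-web} and Proposition \ref{prop-rank}. Since $\prod_cd_n^c!\leq n!$, Theorem \ref{thm-web} and Lemma \ref{lem-frame} give
\begin{equation}\label{eq-upper}
N(v)\leq n!\prod_c\nu(\bi^c).
\end{equation}
The second bound now follows from Lemmas \ref{lem-frame} and \ref{lem-kostant}.

For the last statement take the words $(k,k+1,k)$ for $2\leq k\leq r+1$. Add one-letter words until each letter $k<n$ occurs $k$ times in total. The tableau constructed in Lemma \ref{lem-realize} has rank $r$, and $N(v)\geq2^r$ by \S\ref{sec-example}.
\end{proof}

\begin{theorem}\label{thm-sharp}
As $n/s\to\infty$,
$$\log N_{n,s}=\Big(\frac{2\pi\sqrt6}{9}+o(1)\Big)\sqrt s\;n^{3/2}.$$
The same formula holds, uniformly, if the $s$ cosets and the top row are prescribed. In particular it holds with $s=1$ for the integral tableaux with any given top row.
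\end{theorem}

\begin{proof}
The constant is $2\alpha/3$. If the entries of $v$ lie in $s$ cosets, then $\sum_c\sqrt{d_k^c}\leq\sqrt{sk}$ by the Cauchy-Schwarz inequality. Since $\log n!=o(n^{3/2})$, the upper bound follows from Theorem \ref{thm-rank}.

For the lower bound, fix $\varepsilon>0$ and an integer $q\geq2$. Put $L=\lfloor(n-1)/q\rfloor$ and $d(p)=\lfloor pL/s\rfloor$ for $1\leq p<q$. When $n/s$ is large, every $d(p)$ is large. So is $L/\sqrt{d(p)}$, because $d(p)\leq n$. Apply Proposition \ref{prop-rect} to $L$ and $d(p)$, and shift the resulting word by $pL$. Let $\bu$ be the concatenation of these $q-1$ words. They have no letters in common, so Lemma \ref{lem-serre}(iii) gives
$$\log\nu(\bu)\geq(\alpha-\varepsilon)L\sum_{p<q}\sqrt{d(p)}.$$
A letter $k$ of the $p$th word satisfies $pL<k<n$, and it occurs at most $s\,d(p)<k$ times in $s$ copies of $\bu$. Lemma \ref{lem-realize} therefore provides a tableau $v$ with the prescribed top row and
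$$\log N(v)\geq s\log\nu(\bu)\geq(\alpha-\varepsilon-o(1))\sqrt s\;n^{3/2}\;q^{-3/2}\sum_{p<q}\sqrt p.$$
Finally, $q^{-3/2}\sum_{p<q}\sqrt p$ tends to $2/3$ as $q\to\infty$.
\end{proof}

\begin{theorem}\label{thm-all}
Let $\lambda$ be the supremum of $\nu(\bi)^{1/|\bi|}$ over all nonempty words.
\begin{itemize}
\item[(i)] We have $\sqrt2\leq\lambda\leq2$ and $N_n\leq n!\,\lambda^{n(n+1)/2}$.
\item[(ii)] We have $\lim_{n\to\infty}n^{-2}\log N_n=\frac12\log\lambda$.
\item[(iii)] The equality $N_n=Q_n$ holds if and only if $n\leq3$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The words $\bu_q$ of \S\ref{sec-example} show that $\lambda\geq\sqrt2$. Lemmas \ref{lem-frame} and \ref{lem-kostant} show that $\lambda\leq2$. The bound on $N_n$ follows from (\ref{eq-upper}).

(ii) Fix a word $\bu$ of length $\ell$ with largest letter $z$. For each $t$ with $0\leq t\leq n-1-z$, take $\lfloor t/\ell\rfloor$ copies of $\bu$ shifted by $t$. The letter $k$ occurs at most $\ell\cdot k/\ell=k$ times in total, and there are $n^2/(2\ell)-O(n)$ copies. By Lemma \ref{lem-realize},
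$$\liminf n^{-2}\log N_n\geq\frac{\log\nu(\bu)}{2\ell}.$$
Take the supremum over $\bu$ and compare with (i).

(iii) For $n\leq2$ we have $Q_n=1$. For $n=3$, the word $(2,1,2)$ gives $N_3\geq2=Q_3$.

Let $n\geq4$, and suppose that $N(v)=Q_n$. Let $X$ be the product of the varieties $\bar X_{\bi^c}$, and let $\cL$ be the external product of the $\bar\cL_{\bi^c}$. The stalk of $\cL$ at $0$ has dimension $\prod_{k<n}\prod_cd_k^c!\leq Q_n$, and every summand contributes to it. So each row below the top one lies in a single coset, and each summand occurs exactly once. Since $\cL[\dim X]$ and all its summands are self-dual, $\cL[\dim X]$ is perverse.

Let $Z$ be the fiber product of $X$ with itself over the space of representations. By \cite[\S8.6]{CG}, $H^{BM}_{2\dim X-i}(Z)\simeq\Ext^i(\cL,\cL)$. This space is zero for $i<0$ and has dimension $Q_n$ for $i=0$. Hence $\dim Z=\dim X$, and $Z$ has $Q_n$ components of this dimension. On the other hand, $Z$ is the union of $Q_n$ irreducible pieces $Z_\sigma$, indexed by the relative position $\sigma\in S_1\times\cdots\times S_{n-1}$ of two flags $f,f'$. The piece $Z_\sigma$ is a vector bundle with fiber $E_f\cap E_{f'}$ over the set of such pairs. So $\dim Z_\sigma=\dim X$ for all $\sigma$. Equivalently, the codimension of $E_f\cap E_{f'}$ in $E_f$ equals the length of $\sigma$.

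Consider the word that contains the three letters $3$. For $j=1,2$, let $\mu_j$ be the number of its letters $2$ and $4$ between the $j$th and the $(j+1)$st letter $3$. Suppose that $f$ and $f'$ differ only in $V_3$. Each letter counted by $\mu_j$ then adds $1$ to the codimension if the two subspaces of codimension $j$ in $V_3$ differ, and the other letters add nothing. The two simple reflections of $S_3$ give $\mu_1=\mu_2=1$. The longest element gives $\mu_1+\mu_2=3$. This is a contradiction.
\end{proof}

\begin{remark}
By \cite{Web}, the total number of irreducible integral Gelfand-Tsetlin modules with a given central character is at most the number of $H$-orbits for $\bd=(1,2,\ldots,n)$. This is at most $n!\,K(1,2,\ldots,n)$. So Lemma \ref{lem-kostant} and Theorem \ref{thm-sharp} show that the logarithm of this total is also $(\frac{2\pi\sqrt6}9+o(1))n^{3/2}$. On the logarithmic scale, one fiber is as large as the whole block. The total was tabulated for small $n$ in \cite{Web} and \cite{SW}.
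\end{remark}

\begin{remark}
The value of $\lambda$ remains open, and we do not know whether $\lambda=\sqrt2$. The method of Theorem \ref{thm-sharp} does not decide this. It is sharp when letters are repeated many times, and by Lemma \ref{lem-kostant} such words have $\nu(\bi)^{1/|\bi|}$ close to $1$.
\end{remark}

\section{Appendix}

Here we prove Lemmas \ref{lem-jumps} and \ref{lem-sort}.

\subsection{Proof of Lemma \ref{lem-jumps}}\label{sec-jumps}
Let $\IC(\cO)$ be a summand of $\bar\cL_\bi$. Fix $x\in\cO$, and put $J=J(\cO)$, $A_j=\Span(y_1,\ldots,y_j)$ and $u_j=\dim A_j$. By (\ref{eq-cond}), the first $d$ of the $y_j$ vanish, and
\begin{equation}\label{eq-low}
u_j\leq t_j .
\end{equation}
The complex $\bar\cL_\bi$ is constant in the last $d$ coordinates $y_j$, so these are unconstrained on the closure of $\cO$. Hence $u_m=d$, that is, $|J|=d$.

\emph{Step 1: conormal vectors.} For $\xi_1,\ldots,\xi_m\in V_{n-1}$, let $\xi$ be the linear form $x'\mapsto\sum_jy'_j(\xi_j)$ on $E$. It is conormal to $\cO$ at $x$ provided that
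\begin{equation}\label{eq-conormal}
\sum_j\xi_j\otimes y_j=0\qquad\text{and}\qquad\xi_j\in A_j^\perp\ \text{ for all }j.
\end{equation}
The first condition accounts for the action of $\GL(V_{n-1})$, and the second for that of $B$. The other factors of $H$ do not move the $y_j$.

The conormal bundle of $\cO$ lies in the singular support of $\IC(\cO)$, and hence in that of $\bar\cL_\bi$. We use the estimate for the singular support of a proper direct image \cite[Proposition 5.4.4]{KS}, as in \cite[\S13]{Lu2}. It gives a flag $f$ such that $x\in E_f$ and $\xi$ vanishes on $E_f$. By (\ref{eq-cond}), this forces $\xi_j\in W^{t_j}$. Since $t_1\leq\cdots\leq t_m$, every solution of (\ref{eq-conormal}) satisfies
\begin{equation}\label{eq-span}
\dim\Span(\xi_j,\ldots,\xi_m)\leq d-t_j .
\end{equation}

\emph{Step 2: a solution of large span.} We choose the vectors $\xi_j\in A_j^\perp$ for $j\notin J$ by decreasing $j$. Let $Y_j\subset A_j^\perp$ be the span of the $\xi_i$ with $i>j$ and $i\notin J$. Take $\xi_j\notin Y_j$ if $Y_j\neq A_j^\perp$, and $\xi_j=0$ otherwise. For $j\notin J$ write $y_j=\sum_{i\in J,\,i<j}c_{ji}y_i$. For $i\in J$ put
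$$\xi_i=-\sum_{j\notin J,\,j>i}c_{ji}\xi_j .$$
Then (\ref{eq-conormal}) holds.

Set $h_j=d-u_j-\dim Y_j$ for $0\leq j\leq m$. Then $0\leq h_j\leq d$ and $h_m=0$, and
$$h_{j-1}=h_j+1\ \text{ if }j\in J,\qquad h_{j-1}=\max(h_j-1,0)\ \text{ if }j\notin J.$$
Also $h_0=0$, because $1,\ldots,d\notin J$. By (\ref{eq-span}) we have $\dim Y_{j-1}\leq d-t_j$, that is,
\begin{equation}\label{eq-high}
t_j\leq u_{j-1}+h_{j-1}.
\end{equation}

\emph{Step 3: counting.} The walk $h_m,h_{m-1},\ldots,h_0$ determines $J$. It consists of flat steps at height $0$ and of excursions, which leave $0$ and stop at their first return. Let $\ell_1,\ldots,\ell_q$ be the numbers of up steps in the successive excursions. They form a composition of $d$, which we now fix.

Suppose that the $i$th excursion runs from $h_b=0$ to $h_{a-1}=0$, so that $b-a+1=2\ell_i$. The number $e=u_b=d-\ell_1-\cdots-\ell_{i-1}$ depends only on the composition. By (\ref{eq-high}) and (\ref{eq-low}),
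$$t_a\leq u_{a-1}=e-\ell_i<e\leq t_b .$$
So the $e$th letter $n-1$ of $\bi$ lies between the $a$th and the $b$th letter $n$. This leaves at most $2\ell_i-1$ possibilities for $a$. The number of possible shapes of the excursion is the Catalan number $\frac1{\ell_i}\binom{2\ell_i-2}{\ell_i-1}$. Altogether there are at most $\binom{2\ell_i-1}{\ell_i}\leq4^{\ell_i-1}$ possibilities for this excursion. Summing over the compositions of $d$, we find that $J$ takes at most
$$\sum_{q=1}^d\binom{d-1}{q-1}4^{d-q}=5^{d-1}$$
values. \qed

\subsection{Proof of Lemma \ref{lem-sort}}\label{sec-sort}
Let $T=(m-1)^2$, and let $(p_1,\ldots,p_T)$ be the sequence $(m-1,\ldots,2,1)$ repeated $m-1$ times. Running bubble sort backwards gives the following fact. Every rearrangement of the weakly increasing sequence $(a_1,\ldots,a_m)$ can be reached in $T$ steps, where step $t$ either does nothing or puts the entries in places $p_t$ and $p_t+1$ in weakly decreasing order. We build a word that carries out these steps on the starts of $m$ segments. Put $h_t=w+t-1$.

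\emph{The initial word.} Consider the multisegment
$$\sum_{q=1}^m[a_q,w+q]+\sum_{t=1}^T[w,h_t+p_t].$$
Call the segments of the first sum \emph{main} and those of the second sum \emph{auxiliary}. Concatenate the words $(a,a+1,\ldots,b)$ of all these segments by decreasing $a$. By Lemma \ref{lem-generic}, the resulting word $\bu^0$ has this multisegment as $\fm(\bu^0)$.

A main segment is at least as long as an auxiliary segment with the same end. So in Lemma \ref{lem-generic}(i) we may always give priority to main segments.

\emph{Step $t$.} Write $h=h_t$, $p=p_t$ and $k=h+p+1$. Assume that before this step the main segments are $[c_q,h+q]$ for $1\leq q\leq m$. Assume also that the first $t-1$ auxiliary segments have each been extended by one, and that the others are unchanged. Append the word
$$\bu^t=(h+m+1,h+m,\ldots,k+2)\;(k,k+1,k)\;(k-1,k-2,\ldots,h+2),$$
whose outer factors may be empty. The first factor extends the main segments with $q=m,m-1,\ldots,p+2$ by one. At that moment the $t$th auxiliary segment ends at $k-1$. The only main segments ending at $k-1$, $k$ or $k+1$ are $[c_p,k-1]$ and $[c_{p+1},k]$. We now have two options for the middle factor.
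\begin{itemize}
\item Keep $(k,k+1,k)$. The first letter extends $[c_p,k-1]$ to $k$. The second extends the longer of the two main segments that now end at $k$. The third extends the $t$th auxiliary segment. The two main segments become $[\max(c_p,c_{p+1}),k]$ and $[\min(c_p,c_{p+1}),k+1]$.
\item Use the Serre move to $(k+1,k,k)$. The three letters extend, in turn, $[c_{p+1},k]$, $[c_p,k-1]$ and the $t$th auxiliary segment. The two main segments become $[c_p,k]$ and $[c_{p+1},k+1]$.
\end{itemize}
The last factor extends the main segments with $q=p-1,\ldots,1$ by one. So our assumptions hold again with $t+1$ in place of $t$. In the first option the starts $c_p,c_{p+1}$ have been put in weakly decreasing order, and in the second they are unchanged.

\emph{The final word.} After $T$ steps the auxiliary segments form the multisegment $\mathfrak z=\sum_t[w,h_t+p_t+1]$, whatever options were taken. Since $T+m\leq m^2$, it satisfies (i). For any given $\sigma\in S_m$, a suitable choice of options makes the main segments equal to $[a_{\sigma(q)},w+T+q]$ for $1\leq q\leq m$.

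Let $\bu^\infty$ be the concatenation of the words $(w+T+q+1,\ldots,b_q)$ for $q=m,m-1,\ldots,1$. While the $q$th of these words is read, the main segments with larger index end at $b_q$ or later, and those with smaller index end before $w+T+q$. So this word extends the $q$th main segment to $b_q$ and changes nothing else. Therefore $\bu=\bu^0\bu^1\cdots\bu^T\bu^\infty$ satisfies (ii). \qed

\end{document}
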